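\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[section]{algorithm}
\usepackage[noend]{algpseudocode}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{Hitting and Packing Contractible Directed Cycles:\\
A Lucchesi--Younger Theorem for Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a planar digraph, the least number of arcs meeting all directed cycles equals the largest number of arc-disjoint directed cycles. This theorem of Lucchesi and Younger fails on every other closed surface. We show that it holds on all orientable surfaces, with arbitrary nonnegative integer weights, if directed cycles are replaced by contractible directed closed walks. An optimal hitting set and an optimal packing can be computed in polynomial time even when the genus is part of the input. The proof passes to the dual digraph, where the walks become directed cuts with a side that lifts to the universal cover. These cuts do not form a crossing family, but they can still be uncrossed. The same argument proves the infinite Lucchesi--Younger conjecture for one-ended digraphs on which a torsion-free group acts freely with finite quotient. On non-orientable surfaces the equality fails and the packing problem becomes NP-hard. We do not settle the feedback arc set problem on surfaces, in which the noncontractible cycles must be hit as well.
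\end{abstract}

\section{Introduction}

A \emph{feedback arc set} of a digraph is a set of arcs meeting every directed cycle. Finding a smallest one is NP-hard~\cite{karp}, but planar digraphs are an exception. Their directed cycles are the minimal directed cuts of the dual digraph, and Lucchesi and Younger~\cite{ly} proved that the minimum size of a feedback arc set equals the maximum number of arc-disjoint directed cycles. Both can be computed in polynomial time~\cite{frank}.

The equality does not survive the addition of a single handle or crosscap. A well-known orientation of $K_{3,3}$ has no two arc-disjoint directed cycles, although no single arc meets all of them. It is therefore natural to ask how much of the planar theory remains true on a surface, and whether the genus has to be bounded. We answer this for the cycles that are homotopically trivial.

\begin{Definition}
Let $G$ be a digraph embedded on a surface. A \emph{contractible walk} of $G$ is a directed closed walk, with at least one arc, that is null-homotopic on the surface.
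\end{Definition}

A set of arcs meets all contractible walks exactly when deleting it makes the lift of $G$ to the universal cover acyclic. On the sphere this is the feedback arc set problem. On the torus it asks for a feedback arc set of a doubly periodic planar digraph that has the same periods.

We write C-HIT for the problem of meeting all contractible walks with arcs of minimum weight, and C-PACK for the problem of packing as many contractible walks as possible (Problems~\ref{prob:hit} and~\ref{prob:pack}). The corresponding problems for all directed closed walks are HIT and PACK. Table~\ref{tbl} summarizes their status.

\begin{table}[h]
\caption{Hitting and packing directed cycles on surfaces. New results are in bold.}
\label{tbl}
\small\centering
\begin{tabular}{lll}
\hline
{\it Problem} & {\it Surface} & {\it Status}\\ \hline
HIT, PACK & sphere & Polynomial, equal optima~\cite{frank,ly}\\
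C-HIT, C-PACK & orientable, part of the input & \textbf{Polynomial, equal optima}\\
C-PACK & non-orientable, part of the input & \textbf{NP-hard}\\
PACK & fixed, not the sphere & NP-hard (a consequence of~\cite{naves})\\
HIT & fixed, not the sphere & Open\\ \hline
\end{tabular}
\end{table}

\paragraph{Main contributions.}
\begin{itemize}
\item On every orientable surface, C-HIT and C-PACK have the same optimal value and are solvable in polynomial time (Theorem~\ref{thm:main}). The exponent does not depend on the genus.
\item This follows from a min--max theorem for directed cuts in periodic digraphs (Theorem~\ref{thm:shores}), which also yields a new case of the infinite Lucchesi--Younger conjecture (Corollary~\ref{cor:infinite}).
\item Orientability is needed both for the equality and, unless $\mathrm{P}=\mathrm{NP}$, for the packing algorithm (Theorem~\ref{thm:nonor}).
\end{itemize}
These results fall short of an algorithm for HIT. As far as we know, the complexity of that problem remains open even on the torus and the projective plane.

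\subsection{Related works}

\paragraph{Directed cuts.}
Lov\'asz~\cite{lovasz} proved the Lucchesi--Younger theorem by uncrossing. Edmonds and Giles~\cite{eg} extended it to crossing families of directed cuts, by uncrossing an optimal dual solution until its matrix is a network matrix. We follow their scheme. Their theorem does not apply as stated, because two discs on a surface can have an annulus as their union, and the boundary of that annulus need not be contractible. In that situation we discard the union and use two components of the intersection instead.

\paragraph{Directed cycles on surfaces.}
Erickson and Wang~\cite{ew} showed how to detect a contractible walk in linear time and how to find a shortest one in polynomial time. They relate such walks to strong connectivity in the dual digraph, and our Section~\ref{sec:surf} rests on the same relation. For hitting and packing directed cycles on a fixed surface, constant-factor approximations are due to Sun~\cite{sun} and to Schlomberg, Thiele and Vygen~\cite{stv}. We are not aware of an earlier exact algorithm or min--max theorem for hitting or packing contractible walks in positive genus.

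\paragraph{Infinite digraphs.}
Gollin and Heuer~\cite{gh} study a conjectured structural version of the Lucchesi--Younger theorem for the finite directed cuts of an infinite digraph, and prove it in several cases. We recall its statement in Section~\ref{sec:cons}.

\section{Preliminaries}

\paragraph{Digraphs.}
Loops and parallel arcs are allowed. Connectivity and components always refer to the underlying undirected graph. For a vertex set $U$ of a digraph $D$, we write $D[U]$ for the induced subdigraph, $\delta(U)$ for the set of arcs with exactly one end in $U$, and $\chi_U$ for the incidence vector of $\delta(U)$. We call $U$ a \emph{sink set} if no arc leaves it and a \emph{source set} if no arc enters it. In both cases a nonempty $\delta(U)$ is a \emph{directed cut}.

Sink sets are closed under union and intersection. For a sink set $U$ we have $\chi_U(uv)=\mathbf 1_U(v)-\mathbf 1_U(u)$ for every arc $uv$. Hence any two sink sets satisfy
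\begin{equation}\label{eq:mod}
\chi_{U\cap U'}+\chi_{U\cup U'}=\chi_U+\chi_{U'} .
\end{equation}
Moreover, no arc joins $U\sm U'$ and $U'\sm U$, since it would leave $U$ or $U'$. The components of a sink set are sink sets, and their cuts partition $\delta(U)$. The same facts hold for source sets.

Two sets \emph{overlap} if they intersect and neither contains the other. A family with no two overlapping members is \emph{laminar}.

\paragraph{Periodic digraphs.}
Let a nontrivial group $\Gamma$ act on a connected digraph $\wt D$, freely on its vertices, with finite quotient $D=(V,A)$. Then the projection $p:\wt D\to D$ is a covering map. We put $n=|V|$ and $m=|A|$. A \emph{lift} of a subdigraph of $D$ is a subdigraph of $\wt D$ that $p$ maps isomorphically onto it.

\begin{Definition}
A nonempty set $U\subseteq V$ is \emph{flat} if $D[U]$ is connected and has a lift. A \emph{shore} is a flat set that is a sink set or a source set.
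\end{Definition}

If $U$ is flat, the lifts of $D[U]$ are the components of its preimage. If $K$ is the vertex set of one of them, then $p$ maps $\delta(K)$ bijectively onto $\delta(U)$, and $K$ is a sink (source) set whenever $U$ is. The set $V$ is not flat, because $\wt D$ is connected and $\Gamma$ is nontrivial. So every shore has a nonempty cut and is of exactly one of the two kinds.

\paragraph{Surfaces.}
Surfaces are closed and connected. An embedded digraph is given as a combinatorial map, so its faces are discs. This is no restriction, since any embedding can be made cellular by adding arcs of weight zero, and these affect none of our optima. The \emph{dual} of a digraph $G$ on an oriented surface has one vertex for each face. For each arc of $G$ it has an arc from the face on the left to the face on the right. We identify each arc with its dual arc.

\paragraph{The problems.}
The input is an embedded digraph $G$ with arc weights $w(a)\in\Zbb_{\ge0}$, written in binary.

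\begin{problem}[C-HIT]\label{prob:hit}
Find a set of arcs of minimum weight that meets every contractible walk. This weight is denoted by $\tau(G,w)$.
\end{problem}

\begin{problem}[C-PACK]\label{prob:pack}
Find a largest multiset of contractible walks that together traverse each arc $a$ at most $w(a)$ times. Its size is denoted by $\nu(G,w)$.
\end{problem}

Clearly $\nu(G,w)\le\tau(G,w)$.

\paragraph{Tools.}
We use four standard results.
\begin{enumerate}
\item[(T1)] If a pointed rational polyhedron has an integer minimum for every integer objective that is bounded below on it, then its vertices are integral~\cite{eg}.
\item[(T2)] A matrix whose columns are incidence vectors of directed paths in a directed tree is a network matrix, and hence totally unimodular~\cite{schrijver}.
\item[(T3)] A linear program in $m$ variables whose constraints have polynomial bit size and a polynomial-time separation oracle can be solved in polynomial time. One obtains an optimal vertex and an optimal dual solution with at most $m$ nonzero entries~\cite[Chapter~6]{gls}. A submodular function given by a value oracle can be minimized over the sink sets of a digraph in polynomial time~\cite[Chapter~10]{gls}.
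\item[(T4)] For $S\subseteq A$, let $r(S)$ be $n$ minus the number of components of $(V,S)$ that have a lift. Then $r$ is submodular. It is the rank function of Zaslavsky's frame matroid~\cite{zas}.
\end{enumerate}

\section{Hitting and packing the cuts of shores}\label{sec:shores}

In this section we work with a periodic digraph and weights $w\in\Zbb_{\ge0}^A$. A \emph{packing of shores} assigns a number $y_U\ge0$ to each shore so that $\sum_U y_U\chi_U\le w$. Its \emph{value} is $\sum_U y_U$. Maximizing the value is the dual of the linear program
\begin{equation}\label{eq:lp}
\min\ \{\,w\cdot x \;:\; x\ge0,\ \ \chi_U\cdot x\ge1\ \text{for every shore }U\,\}.
\end{equation}

We show that both programs have integral optima. Two overlapping shores can always be traded for two others without increasing the load on any arc. Repeated trading leads to a laminar family, on which the packing problem is totally unimodular.

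An exact fractional solution may need too many trades for an algorithm. Algorithm~\ref{alg} therefore sets its integer part aside and uncrosses only a coarse rounding of the remainder.

\begin{algorithm}[h]
\caption{Optimal hitting set and optimal packing for the cuts of shores}\label{alg}
\textbf{Input:} $D$, $w$, and a test for whether a connected subdigraph of $D$ has a lift\\
\textbf{Output:} a set of arcs and an integral packing of shores
\begin{algorithmic}[1]
\Procedure{ShoreMinMax}{$D,w$}
\State $x\gets$ an optimal vertex of~\eqref{eq:lp}\label{l:x}
\State $y\gets$ an optimal packing with at most $m$ nonzero entries\label{l:y}
\State $w'\gets w-\sum_U\lfloor y_U\rfloor\chi_U$
\State $\Mcal\gets$ the multiset with $\lfloor m(y_U-\lfloor y_U\rfloor)\rfloor$ copies of each shore $U$\label{l:M}
\While{two members of $\Mcal$ overlap}
\State replace them as in Proposition~\ref{prop:uncross}
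\EndWhile
\State $z\gets$ an optimal vertex of the packing program for $w'$, restricted to the shores in $\Mcal$\label{l:z}
\State \Return the support of $x$, and $\lfloor y\rfloor+z$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\paragraph{Complexity.}
Lines~\ref{l:x} and~\ref{l:y} take polynomial time by (T3) and Proposition~\ref{prop:sep} below. The multiset $\Mcal$ has at most $m^2$ members, so the loop runs at most $m^2n^2$ times by Proposition~\ref{prop:uncross}. Line~\ref{l:z} solves an explicit linear program of polynomial size.

\subsection{Uncrossing}

We measure progress by $\varphi(U)=|U|\,(2n-|U|)$. This is an integer between $0$ and $n^2$, and it is a strictly increasing and strictly concave function of $|U|\in[0,n]$.

\begin{proposition}\label{prop:flat}
\begin{enumerate}
\item[(a)] A nonempty subset of a flat set is flat if it induces a connected subdigraph.
\item[(b)] Let $U,U'$ be shores of the same kind such that $D[U\cap U']$ is nonempty and connected. Then $U\cup U'$ is a shore.
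\end{enumerate}
\end{proposition}
\begin{proof}
For (a), restrict a lift. For (b), choose lifts of $D[U]$ and $D[U']$ that agree at one vertex of $U\cap U'$. Lifts of paths are unique and $D[U\cap U']$ is connected, so the two lifts agree on all of it. Their union is therefore a lift of the connected digraph $D[U]\cup D[U']$. This digraph equals $D[U\cup U']$, because no arc joins $U\sm U'$ and $U'\sm U$. Finally, $U\cup U'$ is a sink set or a source set, as $U$ and $U'$ are.
\end{proof}

\begin{proposition}\label{prop:uncross}
For any two overlapping shores $U,U'$ there are shores $W,W'$ with
\[
\chi_W+\chi_{W'}\le\chi_U+\chi_{U'}
\qquad\text{and}\qquad
\varphi(W)+\varphi(W')<\varphi(U)+\varphi(U').
\]
They can be found in polynomial time.
\end{proposition}
\begin{proof}
There are three cases.

\emph{The shores are of the same kind and $D[U\cap U']$ is connected.} Take $W=U\cap U'$ and $W'=U\cup U'$. Both are shores by Proposition~\ref{prop:flat}. The first inequality follows from~\eqref{eq:mod} and the second from strict concavity.

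\emph{The shores are of the same kind and $D[U\cap U']$ is disconnected.} Let $W,W'$ be the vertex sets of two of its components. They are shores by Proposition~\ref{prop:flat}(a). Their cuts are disjoint subsets of $\delta(U\cap U')$, so~\eqref{eq:mod} gives the first inequality. Each of $W,W'$ is smaller than both $U$ and $U'$, which gives the second.

\emph{The set $U$ is a sink set and $U'$ is a source set.} Apply~\eqref{eq:mod} to the sink sets $U$ and $V\sm U'$. Their intersection is $U\sm U'$, and the complement of their union is $U'\sm U$. So $U\sm U'$ is a sink set, $U'\sm U$ is a source set, and
\[
\chi_{U\sm U'}+\chi_{U'\sm U}=\chi_U+\chi_{U'}.
\]
Both sets are nonempty. Let $W$ be a component of the first and $W'$ a component of the second. These are shores by Proposition~\ref{prop:flat}(a), and they satisfy the first inequality. The second holds because $W\subsetneq U$ and $W'\subsetneq U'$.
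\end{proof}

\begin{proposition}\label{prop:tu}
For a laminar family $\Lcal$ of shores, the matrix with rows $\chi_U$, $U\in\Lcal$, is totally unimodular.
\end{proposition}
\begin{proof}
Form a tree on $\Lcal\cup\{V\}$ by joining each $U\in\Lcal$ to the smallest member that properly contains it. Direct this edge toward $U$ if $U$ is a sink set, and away from $U$ if $U$ is a source set. Assign each vertex of $D$ to the smallest member containing it.

Let $uv$ be an arc of $D$. The tree path from the node of $u$ to the node of $v$ first climbs the edges of the sets that contain $u$ but not $v$. The arc leaves these sets, so they are source sets. The path then descends the edges of the sets that contain $v$ but not $u$, which are sink sets. It is thus a directed path, and its edges correspond exactly to the sets $U$ with $uv\in\delta(U)$. Now apply (T2).
\end{proof}

\subsection{Separation}

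\begin{proposition}\label{prop:sep}
Given a rational vector $x\ge0$ and the lifting test, one can find in polynomial time a shore $U$ with $\chi_U\cdot x<1$, or decide that there is none.
\end{proposition}
\begin{proof}
We treat sink sets; source sets are symmetric. For a sink set $U$, let $b(U)$ be the number of flat components of $D[U]$, and let $A[U]$ be the arc set of $D[U]$. In the notation of (T4),
\[
b(U)=|U|-r(A[U]).
\]
For sink sets $U,U'$ we have $A[U\cap U']=A[U]\cap A[U']$. We also have $A[U\cup U']=A[U]\cup A[U']$, since no arc joins the two differences. Hence $b$ is supermodular on sink sets. By~\eqref{eq:mod}, the function
\[
f(U)=\chi_U\cdot x-b(U)
\]
is submodular on sink sets, and (T3) lets us minimize it.

A violated shore $U$ has $f(U)<0$. Conversely, $f$ is additive over the components of a sink set and is nonnegative on components that are not flat. So if $f(U)<0$, some component of $U$ is a violated shore.
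\end{proof}

\subsection{Algorithm correctness}

\begin{theorem}\label{thm:shores}
The minimum weight of a set of arcs meeting $\delta(U)$ for every shore $U$ equals the maximum value of an integral packing of shores. Some optimal integral packing has laminar support. Given a polynomial-time lifting test, Algorithm~\ref{alg} finds an optimal set and an optimal integral packing in polynomial time.
\end{theorem}
\begin{proof}
Let $t$ be the optimum of~\eqref{eq:lp}. Take a rational packing $y$ of value $t$ and an integer $N\ge1$ such that $Ny$ is integral. Form the multiset with $Ny_U$ copies of each shore $U$, and apply Proposition~\ref{prop:uncross} as long as two members overlap. The sum of $\varphi$ drops at each step, so the process ends with a laminar multiset. Its size is still $Nt$, and it loads each arc $a$ at most $Nw(a)$ times.

Dividing by $N$ gives a packing of value $t$ with laminar support. By Proposition~\ref{prop:tu}, there is an integral packing of value $t$ on the same laminar family. In particular, $t$ is an integer.

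This holds for every $w\in\Zbb_{\ge0}^A$, and an objective with a negative entry is unbounded below. By (T1), the feasible region of~\eqref{eq:lp} has integral vertices. A coordinate larger than $1$ can be moved slightly in both directions, so every vertex is a $0/1$ vector. This proves the first two statements and shows that the set returned by Algorithm~\ref{alg} is optimal.

It remains to check the packing that the algorithm returns. For the packing $y$ of line~\ref{l:y}, put $s=\sum_U(y_U-\lfloor y_U\rfloor)$. This is an integer because $t$ is. The fractional parts of $y$ form a packing for $w'$, so the multiset of line~\ref{l:M} loads each arc $a$ at most $m\,w'(a)$ times. At most $m$ numbers are rounded in that line, and each loses less than $1$. Hence $|\Mcal|>m(s-1)$.

The loop preserves both properties. So the program of line~\ref{l:z} has a solution of value greater than $s-1$. Its optimal vertex $z$ is integral by Proposition~\ref{prop:tu}, and therefore has value at least $s$. Thus $\lfloor y\rfloor+z$ is an integral packing for $w$ of value $t$.
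\end{proof}

\section{Contractible walks on orientable surfaces}\label{sec:surf}

A contractible walk lifts to a closed walk in the plane. That walk contains a cycle, which encloses a finite sink set or source set of the lifted dual. The enclosed set may meet its own translates, so its projection need not be a shore. We first show that it always contains a smaller set whose projection is one, and then transfer Theorem~\ref{thm:shores} to the surface.

\subsection{Finite cuts in the cover}

\begin{proposition}\label{prop:finite}
Suppose that $\Gamma$ is torsion-free and that $X\subseteq A$ meets $\delta(U)$ for every shore $U$. Then $\wt X=p^{-1}(X)$ meets $\delta(S)$ for every finite nonempty sink set or source set $S$ of $\wt D$.
\end{proposition}
\begin{proof}
By symmetry, suppose for a contradiction that $S$ is a sink set with $\delta(S)\cap\wt X=\emptyset$. Let $\wt R$ be obtained from $\wt D$ by adding the reverse of each arc of $\wt X$. Then $\Gamma$ acts on $\wt R$, and $S$ is a sink set of $\wt R$. Let $K\subseteq S$ be a minimal nonempty sink set of $\wt R$. By minimality, $\wt D[K]$ is connected.

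For $\gamma\in\Gamma$, the set $K\cap\gamma K$ is a sink set of $\wt R$. So it is empty or equal to $K$, and in the latter case $\gamma K=K$. The stabilizer of $K$ acts freely on a finite nonempty set and is therefore finite. As $\Gamma$ is torsion-free, the stabilizer is trivial. Hence $p$ is injective on $K$.

Put $U=p(K)$. Every arc of $D$ with its tail in $U$ lifts to an arc with its tail in $K$, and the head of that lift lies in $K$ too. It follows that $U$ is a sink set and that $\wt D[K]$ is a lift of $D[U]$. Thus $U$ is a shore, and some arc of $X$ enters it. This arc lifts to an arc of $\wt X$ entering $K$. The reverse of that lift leaves $K$ in $\wt R$, a contradiction.
\end{proof}

\subsection{The min--max theorem}

Let $G$ be embedded on an oriented surface $\Sigma$ of genus at least one, and let $D$ be its dual. The universal cover of $\Sigma$ is a plane. Let $\wt G$ be the lift of $G$ to this plane and $\wt D$ the dual of $\wt G$.

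The group $\Gamma=\pi_1(\Sigma)$ is nontrivial and torsion-free. It acts freely on the faces of $\wt G$. It preserves the orientation of the plane, and therefore the directions of the dual arcs. So $\wt D$ is a periodic digraph with quotient $D$.

\begin{proposition}\label{prop:walk}
For every shore $U$ of $D$, there is a contractible walk of $G$ that uses only arcs of $\delta(U)$, each at most once.
\end{proposition}
\begin{proof}
Let $K$ be the vertex set of a lift of $D[U]$. It is a finite set of faces of $\wt G$, and it lies on the same side of every arc of $\delta(K)$. Up to sign, the boundary of the $2$-chain $\sum_{f\in K}f$ is therefore the sum of the arcs of $\delta(K)$. So these arcs form a finite nonempty subdigraph of $\wt G$ in which each vertex has equal in-degree and out-degree. Such a digraph contains a directed cycle.

The projection of this cycle is a contractible walk. It repeats no arc, because $p$ maps $\delta(K)$ bijectively onto $\delta(U)$.
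\end{proof}

\begin{proposition}\label{prop:hit}
If $X$ meets $\delta(U)$ for every shore $U$ of $D$, then $X$ meets every contractible walk of $G$.
\end{proposition}
\begin{proof}
A contractible walk avoiding $X$ lifts to a closed walk of $\wt G$ avoiding $\wt X$. The lift contains a directed cycle $C$ without repeated vertices. Let $S$ be the finite nonempty set of faces inside $C$. Then $\delta(S)$ is the arc set of $C$, and $S$ lies on the same side of all these arcs. So $S$ is a sink set or a source set of $\wt D$ whose cut avoids $\wt X$. This contradicts Proposition~\ref{prop:finite}.
\end{proof}

\begin{theorem}\label{thm:main}
For every digraph $G$ on an orientable surface and all weights $w(a)\in\Zbb_{\ge0}$,
\[
\tau(G,w)=\nu(G,w).
\]
Both C-HIT and C-PACK are solvable in time polynomial in the size of the input, for unbounded genus.
\end{theorem}
\begin{proof}
For the sphere this is the Lucchesi--Younger theorem with Frank's algorithm~\cite{frank,ly}. Otherwise, let $t$ be the common optimum in Theorem~\ref{thm:shores} for the dual $D$. By Proposition~\ref{prop:hit}, an optimal set for the shores is feasible for C-HIT. By Proposition~\ref{prop:walk}, an optimal integral packing of shores gives a feasible solution of C-PACK of size $t$. Hence
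\[
\tau(G,w)\le t\le\nu(G,w)\le\tau(G,w).
\]

A connected subdigraph of $D$ has a lift exactly when the fundamental cycles of one of its spanning trees are all contractible. This can be tested in polynomial time~\cite{lr}, so Algorithm~\ref{alg} applies. The walk of Proposition~\ref{prop:walk} is also found in polynomial time. It lies on the boundary of the finitely many faces in $K$, and the same test decides which corners of these faces coincide in the cover. The packing is output as polynomially many walks with their multiplicities.
\end{proof}

\begin{Remark}
The theorem extends to orientable surfaces with boundary. Gluing a punctured torus to each boundary circle does not change which walks are contractible. In particular, it applies to a plane digraph with any number of marked faces and the closed walks that are contractible in the plane punctured at those faces.
\end{Remark}

\subsection{Two consequences}\label{sec:cons}

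On a non-orientable surface the theorem leaves a factor of two.

\begin{corollary}
On every surface, $\tau(G,w)\le\nu(G,2w)$, and C-HIT has a polynomial-time $2$-approximation.
\end{corollary}
\begin{proof}
The orientable case is Theorem~\ref{thm:main}. Otherwise, lift $G$ and $w$ to the orientation double cover, obtaining $G'$ and $w'$. A contractible walk of $G$ lifts to one of $G'$, and conversely projections of contractible walks are contractible. So an optimal hitting set of $G'$ projects to a hitting set of $G$ of no greater weight. An optimal packing in $G'$ projects to a packing for $2w$. Therefore
\[
\tau(G,w)\le\tau(G',w')=\nu(G',w')\le\nu(G,2w)\le2\tau(G,w).\qedhere
\]
\end{proof}

An \emph{optimal pair} of a possibly infinite connected digraph consists of an arc set $F$ and a family $\Bcal$ of disjoint finite directed cuts, with the following properties. The set $F$ meets every finite directed cut, each member of $\Bcal$ contains exactly one arc of $F$, and $F\subseteq\bigcup\Bcal$. The pair is \emph{nested} if no two members of $\Bcal$ cross. The infinite Lucchesi--Younger conjecture, as formulated in~\cite{gh}, asks for an optimal pair, and its stronger form asks for a nested one.

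\begin{corollary}\label{cor:infinite}
Let $\wt D$ be a connected one-ended digraph on which a torsion-free group $\Gamma$ acts freely with finite quotient. Then $\wt D$ has a $\Gamma$-invariant nested optimal pair.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:shores} with unit weights. We get a set $X$ and a laminar family $\Lcal$ of shores with disjoint cuts, where $|X|=|\Lcal|$. So each of these cuts contains exactly one arc of $X$, and together they contain all of $X$.

Let $F=p^{-1}(X)$, and let $\Bcal$ consist of the cuts $\delta(K)$, where $K$ ranges over the vertex sets of all lifts of members of $\Lcal$. These sets $K$ form a laminar family, since a lift of a smaller shore lies in a single lift of any larger one that contains it. Every lift of an arc of $\delta(U)$ has exactly one end in $p^{-1}(U)$. Hence the members of $\Bcal$ are disjoint, each contains exactly one arc of $F$, and they cover $F$.

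Finally, $\wt D$ is locally finite and has one end, so every finite cut has a finite side. By Proposition~\ref{prop:finite}, the set $F$ meets every finite directed cut.
\end{proof}

\section{Hardness beyond the orientable contractible case}

\subsection{Non-orientable surfaces}

\begin{theorem}\label{thm:nonor}
C-PACK is NP-hard on non-orientable surfaces when the surface is part of the input. Moreover, there are digraphs on such surfaces with $\nu=1$ and $\tau=2$.
\end{theorem}
\begin{proof}
We reduce from maximum independent set~\cite{karp}, which is NP-hard on connected non-bipartite simple graphs $H$. For each vertex $v$ of $H$, take a polygon $P_v$ with $2\deg(v)$ sides, directed around it. Label every second side with a different edge of $H$ at $v$, and call the other sides \emph{free}. Glue the two sides carrying each label so that their directions agree. Then cap each boundary circle with a punctured torus.

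This gives a closed surface $\Sigma$. The sides of the polygons form a digraph $G$ on it, and we give each arc weight one. Two glued polygons are oriented oppositely in any local orientation. An odd cycle of $H$ therefore yields a M\"obius band, and $\Sigma$ is non-orientable.

Each $\partial P_v$ is a contractible walk. We claim that every contractible walk contains all arcs of some $\partial P_v$. Its lift to the universal cover, which is a plane, contains a directed cycle $C$ bounding a closed disc $\Delta$. Each cap contains a curve of infinite order in $\pi_1(\Sigma)$, so the components of its preimage are unbounded. Thus $\Delta$ is a union of lifted polygons.

Each of these polygons has a free side. That side borders a lifted cap and so lies on $C$. Hence every polygon in $\Delta$ has the same orientation as $C$, and no two of them share a side. Since the polygons in $\Delta$ are connected through shared sides, there is only one. This proves the claim.

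The walks $\partial P_u$ and $\partial P_v$ are arc-disjoint exactly when $u$ and $v$ are distinct and non-adjacent. So $\nu$ equals the independence number of $H$. If $H$ is a triangle, then $\nu=1$. Each arc lies on at most two of the three polygons, and two arcs suffice to meet all three, so $\tau=2$.
\end{proof}

\subsection{Noncontractible cycles}

Packing all directed cycles is hard as soon as the surface is not the sphere. This is a direct consequence of a theorem of Naves~\cite{naves}, and we include it for comparison. He proved the following problem NP-complete. Given a planar acyclic digraph with vertices $s_1,t_1,s_2,t_2$ on its outer face and integers $r_1,r_2$, decide whether there are $r_1+r_2$ arc-disjoint directed paths, with $r_i$ of them going from $s_i$ to $t_i$.

\begin{proposition}
PACK is NP-hard on every fixed surface other than the sphere.
\end{proposition}
\begin{proof}
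Give the arcs of the acyclic digraph weight one, and add an arc $t_is_i$ of weight $r_i$ for $i=1,2$. One handle or one crosscap in the outer face suffices to draw both new arcs. Every closed walk uses a new arc. So a packing of $r_1+r_2$ closed walks must use exactly one new arc in each walk, and it exists if and only if the required paths do.
\end{proof}

\section{Conclusions}

The Lucchesi--Younger theorem and its algorithmic consequences hold for contractible walks on all orientable surfaces, with no bound on the genus. For packing, dropping either contractibility or orientability leads to an NP-hard problem. The following questions remain.

\textsf{i.} Is HIT solvable in polynomial time on the torus or on the projective plane? Two noncontractible cycles may cross exactly once, and then the uncrossing of Section~\ref{sec:shores} has no counterpart.

\textsf{ii.} Is C-HIT solvable in polynomial time on non-orientable surfaces? On the projective plane the square of every closed walk is contractible, so C-HIT coincides with HIT there.

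\textsf{iii.} Algorithm~\ref{alg} relies on the ellipsoid method. Is there a combinatorial algorithm that is as fast as those known for planar digraphs?

\end{document}
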